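# A short proof of Katsura's classification of the ideals of $\mathcal O_\infty\rtimes G$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katsura determined all ideals of the crossed product of $\mathcal O_\infty$ by a diagonal quasi-free action of a locally compact abelian group. We give a short, self-contained proof of the whole classification, including the ideals that are not gauge invariant. The main step is a comparison lemma for two ideals, proved by testing against wandering eigenvectors. We use only textbook representation theory and the Wold decomposition of one isometry. Second countability is not needed.

## 1. The theorem

Let $G$ be a locally compact abelian group with dual $\Gamma$, and let $\omega_1,\omega_2,\ldots\in\Gamma$. Let $G$ act on $\mathcal O_\infty=C^*(S_1,S_2,\ldots)$ by $\alpha_t(S_i)=\langle t\,|\,\omega_i\rangle S_i$. Put
$$B=\mathcal O_\infty\rtimes_\alpha G,\qquad C=C^*(G)=C_0(\Gamma)\subset B .$$
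For a word $\mu=i_1\cdots i_k$ in the letters $1,2,\ldots$, write $|\mu|=k$, $S_\mu=S_{i_1}\cdots S_{i_k}$ and $\omega_\mu=\omega_{i_1}+\dots+\omega_{i_k}$. In the multiplier algebra of $B$,
$$S_i^*S_j=\delta_{ij},\qquad fS_\mu=S_\mu\,\sigma_\mu(f)\quad(f\in C),\qquad\text{where }\sigma_\mu(f)=f(\,\cdot+\omega_\mu). \tag{1}$$

Ideals are closed and two-sided. Representations are nondegenerate and are extended to multipliers. By universality, a representation of $B$ is the same as a representation of $C$ together with isometries satisfying (1).

The *monomials* $S_\mu fS_\nu^*$ span a dense subalgebra of $B$. The gauge action $\beta$ of $\mathbb T$ is given by $\beta_z(S_i)=zS_i$ and $\beta_z(f)=f$. The projections $p_n=1-\sum_{i\le n}S_iS_i^*$, $n\ge0$, commute with $C$.

**The pair of an ideal.** For an ideal $I$ of $B$, define closed sets $X_I^{(n)}\subset\Gamma$ by
$$p_nf\in I\iff f\text{ vanishes on }X_I^{(n)} .$$
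Put $X_I=X_I^{(0)}$ and $X_I^\infty=\bigcap_nX_I^{(n)}$.

For a pair $(X,X^\infty)$ of closed subsets of $\Gamma$, put $X^{(n)}=X^\infty\cup\bigcup_{i>n}(X+\omega_i)$. The pair is *invariant* if
$$X^{(0)}=X\qquad\text{and}\qquad\bigcap_n\overline{X^{(n)}}=X^\infty. \tag{2}$$
This restates the definition in [1], which asks that $X+\omega_i\subset X$ for all $i$ and that
$$\overline{X\setminus\textstyle\bigcup_i(X+\omega_i)}\ \cup\ \bigcap_n\overline{\textstyle\bigcup_{i\ge n}(X+\omega_i)}\ \subset\ X^\infty\subset X .$$

**The exceptional case.** Call a letter $i$ *exceptional* if $\omega_i$ has finite order and
$$0\notin\overline{\{\omega_\mu:\ \mu\text{ contains a letter other than }i\}} .$$
Since $\omega_\mu$ does not depend on the order of the letters, Condition 5.1 of [1] says that no letter is exceptional. If $i$ is exceptional, then $\omega_j$ has infinite order for all $j\ne i$. So there is at most one exceptional letter, and we always number it $1$.

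In that case let $K$ be the order of $\omega_1$, let $\Gamma'=\Gamma/\mathbb Z\omega_1$, and write $[\gamma]$ for the coset of $\gamma$. Put
$$A=\overline{\operatorname{span}}\{S_1^kfS_1^{*l}:\ k,l\ge0,\ f\in C\}.$$
For $(\gamma,\theta)\in\Gamma\times\mathbb T$, let $\psi_{\gamma,\theta}$ be the representation of $A$ on $\mathbb C^K$ given on the basis $e_0,\dots,e_{K-1}$ by
$$fe_k=f(\gamma+k\omega_1)e_k,\qquad S_1e_k=e_{k+1}\ \ (k<K-1),\qquad S_1e_{K-1}=\theta e_0 .$$
Its existence is checked in Lemma 5. Up to equivalence it depends only on $([\gamma],\theta)$. Put
$$Y_I=\{([\gamma],\theta)\in\Gamma'\times\mathbb T:\ \psi_{\gamma,\theta}(I\cap A)=0\}.$$

The *base* of a closed set $Y\subset\Gamma'\times\mathbb T$ is the closed set $X=\{\gamma:([\gamma],\theta)\in Y\text{ for some }\theta\}$. The pair $(Y,X^\infty)$ is *invariant* if $(X,X^\infty)$ is invariant and $[X^{(1)}]\times\mathbb T\subset Y$. For such a pair define an ideal of $A$ by
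$$N=\bigcap_{([\gamma],\theta)\in Y}\ker\psi_{\gamma,\theta}\ \cap\bigcap_{\gamma\in X^{(1)}}A_\gamma ,$$
where $A_\gamma$ is the ideal of $A$ generated by the functions vanishing on the coset $[\gamma]$.

**Theorem** (Katsura [1, Theorems 3.16, 5.3 and 6.30], for second countable $G$).

**(A)** *The map $I\mapsto(X_I,X_I^\infty)$ is a bijection from the gauge-invariant ideals of $B$ onto the invariant pairs $(X,X^\infty)$.*

**(B)** *If no letter is exceptional, every ideal of $B$ is gauge invariant.*

**(C)** *If the letter $1$ is exceptional, the map $I\mapsto(Y_I,X_I^\infty)$ is a bijection from all ideals of $B$ onto the invariant pairs $(Y,X^\infty)$.*

**(D)** *These bijections and their inverses reverse inclusion. The ideal belonging to a pair is $\overline{\operatorname{span}}\{S_\mu dS_\nu^*:d\in D\}$. In (A),*
$$D=\{p_nf:\ n\ge0,\ f\in C,\ f|_{X^{(n)}}=0\},$$
*and in (C), $D$ is the union of this set with $N$.*

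## 2. Earlier proofs, and what is new

The original proof occupies Sections 3–6 of [1] and has more than forty numbered results. For (C), it classifies the prime invariant pairs, constructs three families of primitive ideals, computes subquotients, and determines the topology of $\operatorname{Prim}B$. It also imports several arguments from [2].

More general theories have since become available.

* Katsura classified the gauge-invariant ideals of topological graph algebras and determined when all ideals are gauge invariant [3]. He treated gauge-invariant ideals of Cuntz–Pimsner algebras in [4]. Mukohara and Suzuki [7] recently gave a short approach to the latter, using Kasparov stabilization and the gauge-invariant uniqueness theorem. These results bear on (A) and (B).
* Katsura [5] classified all ideals of the C\*-algebra of a singly generated dynamical system, without countability assumptions. This applies to $B$ through a boundary path model [6]. The proof first lists the prime ideals, and it quotes the gauge-invariant and Cuntz–Krieger uniqueness theorems for topological graphs.
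* Christensen and Neshveyev [8] described the primitive spectrum for amenable second countable étale groupoids with abelian isotropy; see also [10]. That their list of primitive ideals is complete rests on the generalized Effros–Hahn theorem [9].

The last two routes describe ideals in terms of a path space, and that description must still be translated into the pairs in (C).

What is new here is the proof. It uses none of the results above, and it needs no prime pairs, topology on $\operatorname{Prim}B$, subquotient computations or groupoids. There are three simplifications.

1. We realize points of $X_I$ by exact eigenvectors of $C$. Orthogonality of eigenvectors then does most of the work in the aperiodicity argument (Lemma 4).
2. We compare two different ideals in one norm estimate (Lemma 3). This single estimate serves for (A), (B) and (C).
3. For (C), we apply the Wold decomposition to $S_1$ in an irreducible representation. If there is no unitary part, Lemma 3 applies. Otherwise Schur's lemma finishes the proof.

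Several ingredients are classical. Gauge averaging, the matrix decomposition in Lemma 3 and the use of aperiodic words go back to Cuntz [11]. In this setting they appear in [1, Proposition 5.2], which gives the estimate for a single ideal when no letter is exceptional. Path representations are standard; compare [5, §2]. Wandering vectors come from the theory of row isometries; see [12]. Unique extension of states attached to periodic paths is in the spirit of Nagy and Reznikoff [13]. Everything we need from these ideas is proved below.

## 3. Invariant pairs

**Lemma 1.** *For every ideal $I$ and every $n\geq0$,*
$$X_I^{(n)}=X_I^\infty\cup\bigcup_{i>n}(X_I+\omega_i).$$
*In particular, $(X_I,X_I^\infty)$ is invariant.*

*Proof.* We have $p_{n-1}f=p_nf+S_n\sigma_n(f)S_n^*$ and $p_nS_n=0$. So $p_{n-1}f\in I$ if and only if $p_nf\in I$ and $\sigma_n(f)\in I$. That is, $X_I^{(n-1)}=X_I^{(n)}\cup(X_I+\omega_n)$. Hence
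$$X_I^{(n)}=X_I^{(m)}\cup\bigcup_{n<i\le m}(X_I+\omega_i)\qquad(m>n).$$
This gives "$\supset$". It also shows that a point of $X_I^{(n)}$ lying in no $X_I+\omega_i$ with $i>n$ lies in every $X_I^{(m)}$, which gives "$\subset$". Now (2) holds because the sets $X_I^{(n)}$ are closed. ∎

**Lemma 2.** *For every invariant pair $(X,X^\infty)$ there is a representation $\pi_{X,X^\infty}$ of $B$ in which $p_nf$ acts as zero if and only if $f$ vanishes on $X^{(n)}$.*

*Proof.* Let $\Omega$ be the set of pairs $(\gamma,w)$, with $\gamma\in X$ and $w$ a finite or infinite word, such that

* $\gamma-\omega_\mu\in X$ for every finite initial segment $\mu$ of $w$, and
* $\gamma-\omega_w\in X^\infty$ if $w$ is finite.

On $\ell^2(\Omega)$ put
$$f\,\delta_{\gamma,w}=f(\gamma)\,\delta_{\gamma,w},\qquad S_i\,\delta_{\gamma,w}=\delta_{\gamma+\omega_i,\,iw}.$$
These operators are well defined because $X+\omega_i\subset X$, and they satisfy (1).

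Every $\gamma\in X$ occurs in some element of $\Omega$. Indeed, since $X=X^{(0)}$, we can keep subtracting elements $\omega_i$ while staying in $X$, either forever or until we reach $X^\infty$.

The range of $p_n$ is spanned by the $\delta_{\gamma,w}$ with $w$ empty or beginning with a letter $i>n$. The points $\gamma$ occurring in these vectors therefore form exactly the set $X^{(n)}$. ∎

## 4. Comparing two ideals

An *$I$-vector* is a unit vector in some representation of $B$ that vanishes on $I$. A vector $\xi$ has *weight* $\gamma$ if $f\xi=f(\gamma)\xi$ for all $f\in C$. In that case $S_\mu\xi$ has weight $\gamma+\omega_\mu$. Vectors of different weights are orthogonal.

We use two standard facts about states.

* **(S1)** A state of a C\*-subalgebra $B_0\subset B$ that vanishes on $I\cap B_0$ extends to a state of $B$ that vanishes on $I$. (Extend it from $(B_0+I)/I$ to $B/I$.) The GNS vector of the extension is an $I$-vector.
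* **(S2)** If a state $\phi$ with GNS vector $\xi$ satisfies $\phi(b^*b)=|\phi(b)|^2$, then $b\xi=\phi(b)\xi$. This is the equality case of the Cauchy–Schwarz inequality.

Applying these to the character $p_nf\mapsto f(\gamma)$ of $p_nC$ gives:
$$\text{each }\gamma\in X_I^{(n)}\text{ is the weight of an $I$-vector }\xi\text{ with }p_n\xi=\xi. \tag{3}$$

Let $\Lambda_n$ be the finite set of words of length at most $n$ in the letters $1,\dots,n$. Call a unit vector $\xi$ *$n$-wandering* if the vectors $S_\mu\xi$, $\mu\in\Lambda_n$, are orthonormal. Equivalently, $S_\kappa\xi\perp\xi$ for all nonempty $\kappa\in\Lambda_n$. This holds, for instance, if $p_n\xi=\xi$. Put
$$W_I=\bigcap_{n\ge1}\overline{\{\gamma:\ \gamma\text{ is the weight of an $n$-wandering $I$-vector}\}} .$$

**Lemma 3 (comparison).** *Let $I,J$ be ideals with $X_J\subset X_I$ and $X_J^\infty\subset X_I^\infty$. If $I$ is gauge invariant, or if $X_J\subset W_I$, then $I\subset J$.*

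*Proof.* Let $E(x)=\int_{\mathbb T}\beta_z(x)\,dz$. This contraction fixes the monomials $S_\mu fS_\nu^*$ with $|\mu|=|\nu|$ and kills the others. We shall prove that
$$\|E(y)+J\|\le\|y+I\| \tag{4}$$
for every finite sum $y$ of monomials. By density, this gives $E(I)\subset J$. For $0\le x\in I$, the continuous positive function $z\mapsto\beta_z(x)+J$ then has integral zero. So it vanishes identically, and $x\in J$.

*Writing $E(y)$ as a sum of matrices.* Choose $n\geq1$ such that all words in $y$ lie in $\Lambda_n$. Put
$$q_k=p_n,\quad Z_k=X_J^{(n)}\quad(0\le k<n),\qquad\qquad q_n=1,\quad Z_n=X_J .$$
The partial isometries $v_\mu=S_\mu q_{|\mu|}$, $\mu\in\Lambda_n$, satisfy $v_\mu^*v_\nu=\delta_{\mu\nu}q_{|\mu|}$. Repeated use of $f=p_nf+\sum_{i\le n}S_i\sigma_i(f)S_i^*$ gives
$$E(y)=\sum_{k=0}^n\ \sum_{\substack{\mu,\nu\in\Lambda_n\\|\mu|=|\nu|=k}}v_\mu f_{\mu\nu}v_\nu^*,\qquad f_{\mu\nu}\in C .$$
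Let $F_k$ be the matrix $(f_{\mu\nu})_{|\mu|=|\nu|=k}$. As a function of $(F_0,\dots,F_n)$, the right side defines a $*$-homomorphism $\bigoplus_kC_0(\Gamma,M_{n^k})\to B/J$. This homomorphism kills every tuple whose $k$-th member vanishes on $Z_k$ for all $k$. So (4) follows once we show that
$$\|F_k(\gamma)\|\le\|y+I\|\qquad(\gamma\in Z_k). \tag{5}$$

*Testing against eigenvectors.* Let $\xi$ be an $I$-vector of some weight $\gamma$ with $q_k\xi=\xi$. The vectors $S_\mu\xi=v_\mu\xi$, for $\mu\in\Lambda_n$ of length $k$, are orthonormal, and
$$f_{\mu\nu}(\gamma)=\langle E(y)S_\nu\xi,S_\mu\xi\rangle. \tag{6}$$

If $\xi$ is also $n$-wandering, we may replace $E(y)$ by $y$ in (6). To see this, take a monomial $S_\kappa fS_\lambda^*$ of $y$ with $|\kappa|\ne|\lambda|$. It contributes
$$\langle fS_\lambda^*S_\nu\xi,\ S_\kappa^*S_\mu\xi\rangle .$$
The vector $S_\lambda^*S_\nu\xi$ is zero unless $\nu=\lambda\nu'$ for some word $\nu'$. (If $\lambda$ properly extends $\nu$, then $k<n$, and $S_i^*\xi=0$ for $i\le n$.) Likewise we may assume that $\mu=\kappa\mu'$. The contribution is then a multiple of $\langle S_{\nu'}\xi,S_{\mu'}\xi\rangle$, which is zero because $|\nu'|\ne|\mu'|$.

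So for such $\xi$ the matrix $F_k(\gamma)$ is a compression of $y$ in a representation of $B/I$, and $\|F_k(\gamma)\|\le\|y+I\|$.

*Proof of (5).* There are three cases.

* If $k<n$, then $Z_k\subset X_I^{(n)}$ by Lemma 1. The vector given by (3) is $n$-wandering, so (5) holds.
* If $k=n$ and $X_J\subset W_I$, then (5) follows from the continuity of $F_n$.
* If $k=n$ and $I$ is gauge invariant, use (3) to choose any $I$-vector of weight $\gamma\in X_J\subset X_I$. By (6) and $E(I)\subset I$, we get $\|F_n(\gamma)\|\le\|E(y)+I\|\le\|y+I\|$. ∎

**Lemma 4.** *Let $I$ be an ideal.*

*(a) If no letter is exceptional, then $X_I\subset W_I$.*

*(b) If the letter $1$ is exceptional, then $X_I^{(1)}+\mathbb Z\omega_1\subset W_I$.*

*Proof.* If $\xi$ has a weight and $\omega_\kappa\ne0$, then $S_\kappa\xi\perp\xi$. So only words with $\omega_\kappa=0$ matter.

(a) Let $\gamma\in X_I$, and let $\xi$ be an $I$-vector of weight $\gamma$. If no nonempty word $\lambda$ has $\omega_\lambda=0$, then $\xi$ is $n$-wandering for all $n$.

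Otherwise fix such a word $\lambda$ and a letter $i$ of it. There are words $\mu$, each containing some letter $j\ne i$, with $\omega_\mu$ arbitrarily close to $0$. Indeed, either $\lambda$ is itself such a word, or $\omega_i$ has finite order and we use that $i$ is not exceptional.

Given $n$, rearrange $\lambda^n\mu$ into a word $\tau$ beginning with $i^nj$. For $1\le|\kappa|\le n$, the letter in position $n+1$ is $i$ in $\kappa\tau$ and $j$ in $\tau$. Hence $S_\tau^*S_\kappa S_\tau=0$, and $S_\tau\xi$ is $n$-wandering. Its weight $\gamma+\omega_\mu$ is arbitrarily close to $\gamma$.

(b) Let $\gamma\in X_I^{(1)}$. By (3) there is an $I$-vector $\xi$ of weight $\gamma$ with $S_1^*\xi=0$. A nonempty word $\kappa$ with $\omega_\kappa=0$ consists only of ones, so $S_\kappa\xi\perp\xi$ for these words too. Thus all the vectors $S_\mu\xi$ are orthonormal. Hence $S_1^k\xi$, which has weight $\gamma+k\omega_1$, is $n$-wandering for all $n$ and all $k\ge0$. ∎

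**Proof of (A).** By Lemma 1 the map takes values in the invariant pairs, and by Lemma 3 it is injective. Given an invariant pair $(X,X^\infty)$, let
$$I=\bigcap_{z\in\mathbb T}\ker(\pi_{X,X^\infty}\circ\beta_z).$$
This ideal is gauge invariant, and $X_I^{(n)}=\overline{X^{(n)}}$ by Lemma 2. By (2), its pair is $(X,X^\infty)$. ∎

**Proof of (B).** Given an ideal $I$, Lemma 1 and (A) provide a gauge-invariant ideal $J$ with the same pair. Lemmas 3 and 4(a) give $I\subset J$ and $J\subset I$. ∎

## 5. The exceptional case

In this section the letter $1$ is exceptional. A unit vector $\xi$ has *type* $(\gamma,\theta)$ if it has weight $\gamma$ and $S_1^K\xi=\theta\xi$.

We shall use the following observation twice. In a representation of $B$, let $L$ be a closed subspace with $CL\subset L$ and $S_1L=L$. Then $S_1^*L=L$, and $S_i^*L=0$ for $i\ge2$. So $L$ is $A$-invariant, and
$$\langle S_\mu fS_\nu^*\xi,\eta\rangle=0\quad\text{for }\xi,\eta\in L,\text{ unless $\mu$ and $\nu$ consist only of ones.} \tag{7}$$

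**Lemma 5.** *For each $(\gamma,\theta)\in\Gamma\times\mathbb T$ there is exactly one state $\phi=\phi_{\gamma,\theta}$ of $B$ with*
$$\phi(f)=f(\gamma),\qquad\phi(S_1^Kf)=\theta f(\gamma)\qquad(f\in C). \tag{8}$$
*It depends weak\*-continuously on $(\gamma,\theta)$. For every ideal $I$,*
$$([\gamma],\theta)\in Y_I\iff\phi_{\gamma,\theta}(I)=0 .$$

*Proof.* If $z^K=\theta$, the vector $\delta_{\gamma,111\cdots}$ has type $(\gamma,\theta)$ in the representation $\pi_{\Gamma,\Gamma}\circ\beta_z$. Its state satisfies (8).

Now let $\phi$ be any state satisfying (8). By (S2), its GNS vector $\xi$ has type $(\gamma,\theta)$. The vectors $e_k=S_1^k\xi$, $0\le k<K$, have different weights and so are orthonormal. Their span $L$ satisfies $CL\subset L=S_1L$, and $A$ acts on $L$ by the formulas defining $\psi_{\gamma,\theta}$. Thus
$$\phi|_A=\langle\psi_{\gamma,\theta}(\,\cdot\,)e_0,e_0\rangle .$$
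By (7), $\phi$ vanishes on every monomial involving a letter other than $1$. This determines $\phi$ on all monomials, continuously in $(\gamma,\theta)$.

Since $e_0$ is cyclic for $\psi_{\gamma,\theta}$, we have $([\gamma],\theta)\in Y_I$ if and only if $\phi(I\cap A)=0$. In that case (S1) extends $\phi|_A$ to a state vanishing on $I$. The extension satisfies (8), so it is $\phi$. ∎

**Proof of (C).**

**Step 1: $(Y_I,X_I^\infty)$ is invariant, and the base of $Y_I$ is $X_I$.**

By Lemma 5, $Y_I$ is closed and its base lies in $X_I$.

Conversely, let $\gamma\in X_I$. By (3), some representation vanishing on $I$ has a nonzero space $H_\gamma$ of vectors of weight $\gamma$. The operator $S_1^K$ restricts to an isometry $V$ of $H_\gamma$. Suppose that $\theta\in\mathbb T$ is an approximate eigenvalue of $V$, and take unit vectors $\xi_m\in H_\gamma$ with $\|V\xi_m-\theta\xi_m\|\to0$. A weak\* cluster point of their vector states vanishes on $I$ and satisfies (8), so it is the state $\phi_{\gamma,\theta}$. Hence $([\gamma],\theta)\in Y_I$.

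By the Wold decomposition, $V$ is unitary or contains a unilateral shift. In the first case some $\theta\in\mathbb T$ is an approximate eigenvalue, and in the second case every $\theta\in\mathbb T$ is. So $\gamma$ lies in the base of $Y_I$.

If $\gamma\in X_I^{(1)}$, then by (3) we may assume that $H_\gamma$ contains a unit vector killed by $S_1^*$. Then $V$ is not unitary. Hence $[X_I^{(1)}]\times\mathbb T\subset Y_I$. With Lemma 1, this completes Step 1.

**Step 2: if $Y_J\subset Y_I$ and $X_J^\infty\subset X_I^\infty$, then $I\subset J$.**

The ideal $J$ is an intersection of kernels of irreducible representations, and enlarging $J$ shrinks $Y_J$ and $X_J^\infty$. So we may assume that $J$ is the kernel of an irreducible representation on a Hilbert space $H$. By Step 1, $X_J\subset X_I$. Put $L=\bigcap_mS_1^mH$.

*Suppose that $L=0$.* Then $H=\bigoplus_{k\ge0}S_1^kp_1H$. If $f$ vanishes on the closed set $X_J^{(1)}+\mathbb Z\omega_1$, then
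$$fS_1^kp_1=S_1^k\,p_1f(\,\cdot+k\omega_1)\in J\qquad\text{for all }k\geq0,$$
so $fH=0$ and $f\in J$. Together with Lemmas 1 and 4(b), this gives
$$X_J\subset X_J^{(1)}+\mathbb Z\omega_1\subset X_I^{(1)}+\mathbb Z\omega_1\subset W_I .$$
Now $I\subset J$ by Lemma 3.

*Suppose that $L\ne0$.* We have $CL\subset L=S_1L$. If $L=L_1\oplus L_2$ with both summands $A$-invariant, then $BL_1\perp L_2$ by (7), so one summand is zero. Thus $A$ acts irreducibly on $L$.

The unitary $S_1^K|_L$ commutes with this action, and so do the $\omega_1$-periodic functions $C_0(\Gamma')\subset C$. By Schur's lemma they all act as scalars. In particular, $S_1^K|_L=\theta$ for some $\theta\in\mathbb T$. For $f\in C$ we have
$$|f|^2\le\sum_{k=0}^{K-1}|f(\,\cdot+k\omega_1)|^2\in C_0(\Gamma').$$
So $C_0(\Gamma')$ acts on $L$ by a nonzero character, that is, by evaluation at some coset. The same inequality shows that every $f$ vanishing on this coset kills $L$. The coset is finite, so $L$ contains a unit vector $\xi$ of some weight $\gamma$.

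The vector $\xi$ has type $(\gamma,\theta)$, so its state is $\phi_{\gamma,\theta}$. By Lemma 5, $([\gamma],\theta)\in Y_J\subset Y_I$, and hence this state vanishes on $I$. Since $\xi$ is cyclic for $B$, we get $I\subset J$.

**Step 3: every invariant pair $(Y,X^\infty)$ comes from an ideal.**

Let $X$ be the base of $Y$. For $z\in\mathbb T$ put $X_z=\{\gamma:([\gamma],z^K)\in Y\}$. These sets are closed and have union $X$. They satisfy $X_z+\omega_1=X_z$ and $X^{(1)}\subset X_z\subset X$, so each $(X_z,X^\infty)$ is an invariant pair. Put
$$\rho=\bigoplus_{z\in\mathbb T}\pi_{X_z,X^\infty}\circ\beta_z,\qquad I=\ker\rho .$$
By Lemma 2, $X_I^{(n)}=\overline{X^{(n)}}$, so $X_I^\infty=X^\infty$.

For $\gamma\in X_z$, the basis vector $\delta_{\gamma,111\cdots}$ of the summand indexed by $z$ has type $(\gamma,z^K)$. Hence $Y\subset Y_I$.

Next we check that $N\subset I$. Each vector just considered generates a copy of $\psi_{\gamma,z^K}$ under $A$, so $N$ kills it. Any other basis vector $\delta_{\gamma,w}$ has $w=1^kw'$, with $w'$ empty or beginning with a letter $i\ge2$. Then $\gamma-k\omega_1\in X^{(1)}$, so $N\subset A_\gamma$. The vectors with weights in the coset $[\gamma]$ span an $A$-invariant subspace, which $A_\gamma$ annihilates. So $N$ kills $\delta_{\gamma,w}$ too.

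Finally, let $([\gamma_0],\theta_0)\notin Y$. Choose an open set $U\ni[\gamma_0]$ and $\varepsilon>0$ such that $U\times\{\theta:|\theta-\theta_0|<\varepsilon\}$ misses $Y$. Then $U$ misses $[X^{(1)}]$. Take $g\in C_0(U)\subset C_0(\Gamma')$ with $g([\gamma_0])=1$, and put
$$a=g\cdot\big(\varepsilon-|S_1^K-\theta_0|\big)_+ .$$
The second factor lies in $C^*(S_1)$ and so is a multiplier of $A$. Hence $a\in A$, and $a\in A_\gamma$ for all $\gamma\in X^{(1)}$. Moreover,
$$\psi_{\gamma,\theta}(a)=g([\gamma])\,(\varepsilon-|\theta-\theta_0|)_+\cdot1 ,$$
which vanishes on $Y$ but not at $([\gamma_0],\theta_0)$. So $a\in N$, and we have shown that
$$Y_M\subset Y\quad\text{for every ideal $M$ of $B$ containing }N. \tag{9}$$
In particular, $Y_I=Y$. ∎

## 6. The inverse maps

**Proof of (D).** Enlarging an ideal shrinks its pair, by definition. The converse is Lemma 3 in case (A), and Step 2 in case (C).

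Let $I$ be the ideal belonging to a given pair, and put $M=\overline{\operatorname{span}}\{S_\mu dS_\nu^*:d\in D\}$. By Lemma 1 and Step 3, $I\cap C\subset D\subset I$. In particular, $M\subset I$.

The space $M$ is self-adjoint and is stable under right multiplication by $C$ and by each $S_i^*$. To see that it is an ideal, it remains to check that $dS_i\in M$ for $d\in D$.

* If $d=p_nf$, then $dS_i=0$ for $i\le n$. For $i>n$ we have $dS_i=S_i\sigma_i(f)$, and $\sigma_i(f)\in I\cap C$.
* If $d\in N$, then $dS_1\in N$. For $i\ge2$,
$$dS_i=\sum_{k\ge0}S_1^kS_if_k,\qquad f_k=S_i^*S_1^{*k}dS_i\in I\cap C .$$
Here norm convergence, and the fact that $f_k\in C$, are clear for monomials of $A$. They extend to all of $A$ by density, because each partial sum is $dS_i$ multiplied on the left by a projection.

So $M$ is an ideal, and $X_M^{(n)}=X_I^{(n)}$ for all $n$ because $D\subset M\subset I$. In case (A), $M$ is gauge invariant, so $M=I$. In case (C), $Y_M=Y_I$ by (9) and $M\subset I$, so again $M=I$. ∎

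**Remark.** We never used that the alphabet is infinite. With letters $1,\dots,r$ and $p_n=p_r$ for $n\ge r$, the same proof classifies the ideals of the crossed product of the Cuntz–Toeplitz algebra on $r$ generators. The ideals with $X_I^\infty=\emptyset$ are those containing $p_rC$, and they correspond to the ideals of $\mathcal O_r\rtimes G$. So the argument also covers the algebras studied in [2].

## References

1. T. Katsura, *On crossed products of the Cuntz algebra $\mathcal O_\infty$ by quasi-free actions of abelian groups*, arXiv:math/0112153.
2. T. Katsura, *The ideal structures of crossed products of Cuntz algebras by quasi-free actions of abelian groups*, arXiv:math/0108047.
3. T. Katsura, *A class of C\*-algebras generalizing both graph algebras and homeomorphism C\*-algebras III, ideal structures*, arXiv:math/0408190.
4. T. Katsura, *Ideal structure of C\*-algebras associated with C\*-correspondences*, Pacific J. Math. 230 (2007).
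5. T. Katsura, *Ideal structure of C\*-algebras of singly generated dynamical systems*, arXiv:2107.10422.
6. T. Katsura, *Topological graphs and singly generated dynamical systems*, arXiv:2107.01389.
7. M. Mukohara and Y. Suzuki, *Stabilization theorem and symmetric structure of Cuntz–Pimsner algebras*, arXiv:2605.21128.
8. J. Christensen and S. Neshveyev, *The primitive spectrum of C\*-algebras of étale groupoids with abelian isotropy*, arXiv:2405.02025.
9. M. Ionescu and D. P. Williams, *The generalized Effros–Hahn conjecture for groupoids*, Indiana Univ. Math. J. 58 (2009).
10. K. A. Brix, T. M. Carlsen and A. Sims, *Ideal structure of C\*-algebras of commuting local homeomorphisms*, arXiv:2303.02313.
11. J. Cuntz, *Simple C\*-algebras generated by isometries*, Comm. Math. Phys. 57 (1977).
12. K. R. Davidson, A. Dor-On and B. Li, *Structure of free semigroupoid algebras*, arXiv:1709.06637.
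13. G. Nagy and S. Reznikoff, *Abelian core of graph algebras*, J. London Math. Soc. (2) 85 (2012).
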